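# Beyond the Factor Two for Space-Constrained Interval Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emek, Halldórsson and Rosén showed that one pass and space linear in the optimum suffice to select a disjoint family of intervals of at least half the optimal size. They also showed that 1/2 is best possible for worst-case arrival orders. We give a deterministic algorithm that keeps this guarantee and achieves 7/9 − ε in random order. On unit and proper intervals it achieves 253/300 − ε, and we prove that the constant 253/300 is optimal. It was previously known to lie between 0.7401 and 8/9. For worst-case orders, we determine the optimal ratio for every fixed number of passes.

## 1. Introduction

The input is a stream listing a set $S$ of $n$ closed intervals $I=[l(I),r(I)]$. The goal is to output as many pairwise disjoint members of $S$ as possible. Write $\alpha(\cdot)$ for the optimum and $k=\alpha(S)$. A family is *proper* if no member contains another. Unit intervals form a proper family. A *word* holds one interval. All ratios are written as numbers at most 1.

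### Previous results

Emek, Halldórsson and Rosén [EHR] achieve ratio $1/2$ in one pass with $O(k)$ words, and ratio $2/3$ for proper intervals. They prove both optimal for worst-case orders. Cabello and Pérez-Lantero [CP] gave simpler algorithms for arbitrary and unit intervals with the same ratios.

With $p$ passes and $O(pk)$ words, [EHR, Theorem 6.5] achieves $(2p-1)/(2p)$, and $2p/(2p+1)$ for proper intervals. I know of no earlier matching lower bound for $p\ge2$.

For a uniformly random order, Alexandru, Diddapur, Halldórsson, Konrad and Naidu [ADHKN] achieve expected ratio $0.7401$ on unit intervals with $O(k)$ words. They show that beating $8/9$ needs $\Omega(n)$ bits, and they leave the gap open. For arbitrary lengths, I know of no earlier random-order ratio above $1/2$ in $O(k)$ words.

### New results

**Theorem 1.** For every $\varepsilon>0$ there is a deterministic one-pass algorithm that knows neither $n$ nor $k$ and has the following properties. On every order it uses $O_\varepsilon(k)$ words and outputs at least $k/2$ disjoint input intervals. On a uniformly random order, its expected output size is at least

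* (a) $(7/9-\varepsilon)k$ for arbitrary intervals;
* (b) $(253/300-\varepsilon)k$ for proper intervals.

The lower bounds use the model of [EHR]. The algorithm may be randomized. It computes a disjoint family from its final memory state and is credited for the members that belong to $S$.

Say that *beating $\rho$ needs space $(n/k)^\gamma$* if, for every $\varepsilon>0$, there are $k_0$ and $c>0$ with the following property. For every multiple $k$ of $k_0$ and infinitely many $n$, there is a distribution on inputs with $n$ intervals, optimum $k$ and $O(\log n)$-bit endpoints, on which every algorithm with at most $c(n/k)^\gamma$ bits has expected credit at most $(\rho+\varepsilon)k$. In particular, this rules out $f(k)\operatorname{polylog} n$ words for every function $f$.

**Theorem 2.** For one pass in random order:

* (a) on unit intervals, beating $253/300$ needs space $(n/k)^{1/3}$;
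* (b) on arbitrary intervals, beating $112/135$ needs space $(n/k)^{1/4}$.

**Theorem 3.** Fix $p\ge1$. For $p$ passes in worst-case order, beating $(2p-1)/(2p)$ on arbitrary intervals needs space $(n/k)^{1/p}$. So does beating $2p/(2p+1)$ on unit intervals.

The resulting bounds on the best ratio in $O(k)$ words are as follows.

| Setting | Previously | This paper |
|---|---|---|
| Random order, arbitrary | $[1/2,\ 8/9]$ | $[7/9,\ 112/135]\approx[0.778,\ 0.830]$ |
| Random order, unit | $[0.7401,\ 8/9]$ | exactly $253/300\approx0.8433$ |
| $p\ge2$ passes, arbitrary | at least $(2p-1)/(2p)$ | exactly $(2p-1)/(2p)$ |
| $p\ge2$ passes, unit or proper | at least $2p/(2p+1)$ | exactly $2p/(2p+1)$ |

The exact constant in the first row remains open. The space constant in Theorem 1 is large, namely $\exp(O(\varepsilon^{-1}\log\varepsilon^{-1}))$. The space bounds in Theorem 2 are polynomial in $n$, whereas that of [ADHKN] for $8/9$ is linear.

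### Ideas used from earlier work

The operations next and prev, and the encoding of labels in stacks of intervals, come from [EHR]. Exploiting the arrival order of the optimal intervals comes from [ADHKN], as does cutting a random stream at the first interval that reveals a secret. Using blocks of a random stream in place of passes is standard; see [GM09]. Lemma 10 is a version of the known lower bound for tree pointer jumping [CCM, GM08].

The main new ingredients are the decomposition into gaps (Section 3.1), the bottleneck lemma (Lemma 7), and the hard instances.

## 2. The algorithm

Break ties between equal coordinates as follows. Left endpoints precede right endpoints, and two endpoints of the same type are ordered by the other endpoints of their intervals. This rule preserves intersections and properness, and it does not depend on the arrival order. We may therefore assume that all endpoints are distinct.

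We use one black box.

**Fact** ([EHR, Section 3, in particular Proposition 3.1 and Lemma 3.3]). There is a deterministic, comparison-based, one-pass algorithm that uses $O(\alpha(B))$ words on a stream $B$ and finds at least $\alpha(B)/2$ disjoint members of $B$. It also yields at most $4\alpha(B)$ endpoints that *pierce* $B$, meaning that every member of $B$ contains one of them.

For the last assertion, take one endpoint of each of the actual and virtual intervals maintained in [EHR].

Each $x\in\mathbb R\cup\{\pm\infty\}$ defines six ordered *lists* of members of $S$:

* $\mathrm{next}(x)$: the intervals with $l(I)>x$, by increasing $r(I)$;
* $\mathrm{prev}(x)$: the intervals with $r(I)<x$, by decreasing $l(I)$;
* for each $e\in\{l,r\}$: the intervals with $e(I)\ge x$, by increasing $e(I)$;
* for each $e\in\{l,r\}$: the intervals with $e(I)\le x$, by decreasing $e(I)$.

Let $T\ge20$ and $D$ be constants depending on $\varepsilon$.

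**The procedure with block length $w$.** Cut the stream into blocks $B_0,B_1,\dots$ of length $w$. The last block may be shorter; a block of length $w$ is *full*. Ignore $B_0$, and start with the set of *anchors* $X_0=\{-\infty,+\infty\}$. Process each block $B_t$, $t\ge1$, as follows.

1. For every $x\in X_{t-1}$ and each of its six lists, keep the $2D$ members of $B_t$ that come first in that list, or all of them if there are fewer.
2. At the end of the block, *store* the kept intervals permanently. Add their endpoints to $X_{t-1}$ to form $X_t$.
3. If $t=1$, also add to $X_1$ the piercing set for $B_1$ given by the Fact.

Step 1 is done on the fly, by replacing a kept interval when a better one arrives.

**The full algorithm.** For $w=1,2,4,\dots$, start a copy of the procedure after $w$ arrivals, and delete it after $2Tw$ arrivals. In parallel, keep the first $T$ intervals and run the algorithm of the Fact on the whole stream. Output a largest disjoint subfamily of the input intervals held at the end.

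At any time $O(\log T)$ copies are alive. Each handles at most $2T$ blocks, and
$$|X_t|\le(1+24D)|X_{t-1}|+4k.$$
So on every order the space is $O_{T,D}(k)$ words, and the output has size at least $k/2$.

If $n<T$ or $k=1$, the output is optimal. Otherwise we analyse the copy with $Tw\le n<2Tw$. Let $K$ be the set of intervals it stores.

Say that $x$ *watches* $I$ if $I$ is among the first $2D$ members of $S$ in one of the lists of $x$. If $I\in B_t$ is watched by an anchor in $X_{t-1}$, then $I$ is stored.

## 3. Proof of Theorem 1

Fix an optimal solution $O_1,\dots,O_k$, numbered from left to right and chosen independently of the order. By an exchange argument, we may take $O_1$ to have the smallest right endpoint in $S$ and $O_k$ the largest left endpoint.

Each index $i$ has up to three *witness sets*:

* $P_i$: the first $D$ members of $\mathrm{prev}(r(O_i))$;
* $Q_i$: the first $D$ members of $\mathrm{next}(l(O_i))$;
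* $R_i$, for $1<i<k$: a fixed set of $D$ intervals lying strictly between $O_{i-1}$ and $O_{i+1}$.

Each set is defined only if $D$ such intervals exist. Call $i$ *loose* if $R_i$ is defined. If $S$ is proper, the orders by left and by right endpoints agree, and $P_i$ consists of the $D$ immediate predecessors of $O_i$.

### 3.1 Markers and gaps

The *prefix* is the part of the stream in $B_0,\dots,B_{16}$. Call $i\in[k]$ a *marker* if at least one of the following holds:

* an anchor in $X_{16}$ watches $O_i$;
* some witness set of $i$ is disjoint from one of $B_1,\dots,B_{16}$.

The prefix determines the markers. The indices $1$ and $k$ are markers, because $-\infty$ watches $O_1$ and $+\infty$ watches $O_k$.

The idea is that a marker's interval is almost always stored when it arrives, while a non-marker has substitutes in the prefix.

**Lemma 4.** Let $i$ be a non-marker and let $1\le t\le16$.

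* (a) $O_i$ contains a point of $X_1$.
* (b) If $x\in X_{t-1}$ and $x<l(O_i)$, then an interval inside $(x,r(O_i))$ is stored in block $t$. Symmetrically, if $x\in X_{t-1}$ and $x>r(O_i)$, then an interval inside $(l(O_i),x)$ is stored in block $t$.
* (c) If $S$ is proper, then an interval $J$ with $l(O_{i-1})<l(J)$ and $r(J)<r(O_i)$ is stored in block 2.

*Proof.* Let $x\in X_{16}$ satisfy $x<l(O_i)$. Since $x$ does not watch $O_i$, at least $2D$ intervals precede $O_i$ in $\mathrm{next}(x)$. They lie inside $(x,r(O_i))$. By the definition of $P_i$,
$$P_i\text{ is defined and all its members lie inside }(x,r(O_i)).\tag{1}$$
Taking $x=-\infty$ shows that $P_i$ is always defined. Since $i$ is not a marker, $P_i$ meets each of $B_1,\dots,B_{16}$.

(a) Take $J\in P_i\cap B_1$ and a piercing point $x\in J\cap X_1$. Then $x<r(O_i)$. If $x<l(O_i)$, then (1) contradicts $x\in J$. So $x\in O_i$.

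(b) By (1), $B_t$ has a member inside $(x,r(O_i))$. The first member of $B_t$ in $\mathrm{next}(x)$ ends no later, and it is stored. The symmetric statement uses $Q_i$.

(c) Take $x\in O_i\cap X_1$. Since $x$ does not watch $O_i$, at least $2D$ right endpoints lie in $[x,r(O_i))$. By properness, these include the right endpoints of all members of $P_i$. So block 2 stores some $J$ with $x\le r(J)<r(O_i)$. Since $r(J)>r(O_{i-1})$, properness gives $l(J)>l(O_{i-1})$. ∎

Let $K^+=K\cup\{O_b:b\in[k]\text{ is a marker}\}$. Add dummy markers $0$ and $k+1$, with $O_0$ at $-\infty$ and $O_{k+1}$ at $+\infty$. For markers $a<c$, define the *loss*
$$\lambda(a,c)=(c-a-1)-\alpha\big(\{I\in K^+: I\text{ lies strictly between }O_a\text{ and }O_c\}\big).$$
Optimality gives $\lambda\ge0$, and $\lambda(a,a+1)=0$. For markers $a<b<c$ we have $\lambda(a,c)\le\lambda(a,b)+\lambda(b,c)$, since $O_b\in K^+$. Finally,
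$$\alpha(K)\ge k-\lambda(0,k+1)-|K^+\setminus K|.\tag{2}$$

A *gap* is a pair $(a,b)$ of consecutive markers. Its *length* is $b-a$.

**Lemma 5.**

* (a) Every gap satisfies $\lambda(a,b)\le1+\lfloor(b-a)/14\rfloor$.
* (b) If $S$ is proper and $a<b<c$ are consecutive markers, then $\lambda(a,c)\le1+\lfloor(c-a)/14\rfloor$.

*Proof.* Consider a run $u,\dots,v$ of at most 14 consecutive non-markers. Start at a point of $X_1$ in $O_u$. Apply Lemma 4(b) to $u+1,\dots,v$ in blocks $2,3,\dots$, each time continuing from the right endpoint just obtained. This gives $v-u$ disjoint stored intervals inside $[l(O_u),r(O_v)]$. So the run loses at most one. Splitting the non-markers of a gap into such runs proves (a).

For (b), the case $c=b+1$ follows from (a). Otherwise, Lemma 4(c) with $i=b+1$ gives an interval $J$, stored in block 2, with $l(O_b)<l(J)$ and $r(J)<r(O_{b+1})$. Put
$$u=\max(a+1,b-14),\qquad v=\min(c-1,b+14).$$
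Using blocks $3,\dots,16$, apply Lemma 4(b) rightwards from $r(J)$ to the indices $b+2,\dots,v$. In the same blocks, apply it leftwards from $l(J)$ to the indices $b-1,\dots,u$. Either range may be empty.

Together with $J$, this gives $v-u$ disjoint stored intervals inside $[l(O_u),r(O_v)]$, a loss of at most one. The remaining non-markers split into at most $\lfloor(b-a)/14\rfloor+\lfloor(c-b)/14\rfloor$ runs, each losing at most one. ∎

### 3.2 Short gaps

Let $t_i$ be the number of the block containing $O_i$. Call $b\in[k]$ *regular* if the following hold for all distinct $i,i'\in[k]$ within distance 5 of $b$:

1. every witness set of $i$ meets every full block;
2. $t_i>16$;
3. $|t_i-t_{i'}|\ge4$.

A fixed set of $D$ intervals misses a given full block with probability at most $(1-w/n)^D\le e^{-D/(2T)}$. A given interval lies in a given block with probability at most $2/T$, even after conditioning on the position of one other interval. Hence
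$$\Pr[b\text{ is not regular}]\le\delta:=66T e^{-D/(2T)}+O(1/T).$$
Choose $T=O(1/\varepsilon)$ and $D=O(T\log T)$ so that $\delta\le\varepsilon/2$.

If a marker $i$ satisfies conditions 1 and 2, then $O_i$ is watched by $X_{16}$ and arrives after the prefix, so it is stored. Therefore
$$\mathbb E|K^+\setminus K|\le\delta k.\tag{3}$$

Call a gap $(a,b)$ *regular* if its length is between 2 and 5 and at least one of $a,b$ is regular. Conditions 1–3 then hold throughout $a,\dots,b$, and both $O_a$ and $O_b$ are stored.

The *pattern* of a gap is the relative arrival order of $O_a,\dots,O_b$. A sequence is *unimodal* if it first increases and then decreases, where either part may be empty. For distinct terms, this means that there is no interior local minimum. A uniformly random pattern for a gap of length $g$ is unimodal with probability
$$\mu_g=\frac{2^g}{(g+1)!},\qquad\text{so}\qquad \mu_1=1,\quad \mu_2=\tfrac23,\quad \mu_3=\tfrac13,\quad \mu_4=\tfrac2{15}.$$

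**Lemma 6.** A regular gap $(a,b)$ has loss zero in each of the following cases:

* (i) $t_a,\dots,t_b$ is unimodal;
* (ii) some interior index $j$ is loose, and $t_a,\dots,t_b$ with $t_j$ omitted is unimodal.

*Proof.* In case (i), put $I_i=O_i$ for $a\le i\le b$. In case (ii) do the same, except that $I_j$ is a member of $R_j$ from a block numbered strictly between $t_{j-1}$ and $t_{j+1}$. Such a member exists by regularity.

In both cases $I_a,\dots,I_b$ are disjoint and their block numbers are unimodal. So for some $a\le m<b$, the block numbers strictly increase on $a,\dots,m$ and strictly decrease on $m+1,\dots,b$.

Put $J_a=O_a$. For $i=a+1,\dots,m$ in turn, the point $x=r(J_{i-1})$ is an anchor before the block of $I_i$ begins, and $x<l(I_i)$. Through $\mathrm{next}(x)$, that block stores an interval $J_i\subseteq(x,r(I_i)]$.

Symmetrically, starting from $J_b=O_b$, we obtain stored intervals $J_i\subseteq[l(I_i),l(J_{i+1}))$ for $i=b-1,\dots,m+1$. Since $r(I_m)<l(I_{m+1})$, all the $J_i$ are disjoint. ∎

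**Conditioning on the prefix.** For the rest of Section 3, $\mathbb E'$ denotes expectation given the prefix. Let $\eta_b$ be the probability, given the prefix, that $b$ is not regular. Then $\mathbb E\sum_{b\in[k]}\eta_b\le\delta k$.

If some $O_i$ with $|i-b|\le5$ lies in the prefix, then $\eta_b=1$. Otherwise, the relative order of these intervals is uniform given the prefix. This gives the following rule.

> **(∗)** Suppose a loss is at most 1. Suppose it is zero whenever $b$ is regular and the relative order of the $O_i$ with $|i-b|\le5$ lies in a set determined by the prefix. If that set has uniform probability at least $q$, then the loss has conditional expectation at most $1-q+\eta_b$.

### 3.3 Arbitrary intervals: proof of Theorem 1(a)

Consider a gap $(a,b)$ of length $g$, with $1\le a<b\le k$.

* If $g=1$, its loss is zero.
* If $g\ge5$, its loss is at most $g/5$ by Lemma 5(a).
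* If $g\in\{2,3,4\}$, then Lemmas 5(a) and 6(i) and rule (∗) give $\mathbb E'\lambda(a,b)\le1-\mu_g+\eta_b$. The values of $(1-\mu_g)/g$ are $1/6$, $2/9$ and $13/60$.

In every case $\mathbb E'\lambda(a,b)\le\frac29g+\eta_b$. These gaps have total length $k-1$, and the two dummy gaps have loss zero. Subadditivity gives
$$\mathbb E\lambda(0,k+1)\le\tfrac29k+\delta k.$$
By (2) and (3), $\mathbb E\alpha(K)\ge(7/9-2\delta)k$. ∎

### 3.4 The bottleneck lemma

For proper intervals, information can pass between optimal intervals that are not adjacent.

**Lemma 7.** Let $S$ be proper, and let $(a,b)$ be a gap of length between 2 and 5 with no loose interior index. For all $u,v$ with $a\le u$ and $u+2\le v\le b$, there is an index $\kappa=\kappa(u,v)$ strictly between $u$ and $v$, not depending on the arrival order, with the following property. If the gap is regular, $e\in\{u,v\}$, $O_e$ is stored, and $t_e<t_\kappa$, then $O_\kappa$ is stored.

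*Proof.* By properness there is an increasing bijection $\varphi:\mathbb R\to\mathbb R$ with $\varphi(l(I))=r(I)$ for all $I\in S$. Define
$$\pi_i(I)=\varphi^{-i}(l(I)),\qquad z_i=\pi_i(O_i).$$
Then $r(I)<l(J)$ if and only if $\pi_i(I)<\pi_{i+1}(J)$. In particular, the $z_i$ increase with $i$.

*Lookups.* Suppose $I$ has been stored, $y=\pi_i(I)$, and $i'=i\pm1$. Then every later block stores those $2D$ of its members whose $\pi_{i'}$-values are nearest to $y$ from above, and likewise from below. For $i'=i+1$, these come from the two left-endpoint lists of the anchor $r(I)$. For $i'=i-1$, they come from the two right-endpoint lists of the anchor $l(I)$.

*Choice of $\kappa$.* An interior index $i$ is a non-marker, so $P_i$ is defined. Let $y_i$ be the smallest $\pi_i$-value in $P_i$. Exactly $D$ intervals have $\pi_i$-value in $[y_i,z_i)$. Since $i$ is not loose, fewer than $D$ have $\pi_i$-value in $(z_{i-1},z_{i+1})$. None has $\pi_i$-value $z_{i+1}$, because endpoints are distinct. Consequently
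$$y_i\le z_{i-1},\quad\text{and at most $2D$ intervals have $\pi_i$-value in }[y_i,z_{i+1}].\tag{4}$$
Let $\kappa$ be the first index minimizing $y_i$ over $u<i<v$. For $u\le i\le v$, put
$$W_i=[y_\kappa,\ \max(z_i,z_\kappa)].$$
Say that $i$ is *reached* once an interval with $\pi_i$-value in $W_i$ has been stored.

*Walking from $e$ towards $\kappa$.* The index $e$ is reached by the end of block $t_e$, through $O_e$ itself. This is immediate for $e=v$. For $e=u$ it follows from $y_\kappa\le y_{u+1}\le z_u<z_\kappa$.

Let $i$ lie strictly between $e$ and $\kappa$. Suppose its neighbour on the side of $e$ has been reached, with value $y$. We claim that $i$ is reached in the next block, provided that block is full.

By regularity, the block contains some $J\in P_i$, and $\pi_i(J)\in[y_i,z_i]\subseteq W_i$. There are two cases.

* Suppose $y\in W_i$. The lookup from $y$ in the direction of $\pi_i(J)$ stores an interval whose $\pi_i$-value lies between $y$ and $\pi_i(J)$. That value is in $W_i$.
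* Suppose $y\notin W_i$. Then $e=v$ and $y\in(z_i,z_{i+1}]$. By (4), the lookup from below stores $J$ itself.

This proves the claim.

At most three indices lie strictly between $e$ and $\kappa$. Also $t_\kappa\ge t_e+4$, so blocks $t_e+1,t_e+2,t_e+3$ are full. Thus a neighbour of $\kappa$ is reached before block $t_\kappa$, with a value $y\in[y_\kappa,z_{\kappa+1}]$. By (4), a lookup from $y$ stores $O_\kappa$. ∎

**Lemma 8.** Let $S$ be proper. Every gap of length $g\in\{2,3,4,5\}$ has a set of *favourable* patterns, determined by its two markers, of uniform probability at least $q_g$, where
$$q_2=\tfrac23,\qquad q_3=\tfrac5{12},\qquad q_4=\tfrac{13}{60},\qquad q_5=\tfrac1{15}.$$
A regular gap with a favourable pattern has loss zero.

*Proof.* If some interior index is loose, Lemma 6(ii) gives probability $\mu_{g-1}\ge q_g$.

Otherwise, renumber the indices of the gap as $0,\dots,g$. Say that $u$ and $v$ both *see* $\kappa(u,v)$. Each interior index $j=\kappa(j-1,j+1)$ is seen by both its neighbours.

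Call a pattern favourable if every interior index is seen by an index that arrives earlier. In a regular gap with such a pattern, Lemma 7 and induction on arrival time show that all of $O_0,\dots,O_g$ are stored.

It remains to count favourable patterns. Unimodal patterns are favourable, which settles $g=2$. The count is symmetric under reflection, so assume $\kappa(0,g)\le g/2$. Say that $j$ *leads* if it arrives first among the interior indices. In each row of the table, the listed events are favourable and pairwise disjoint.

| Case | Events | Probability |
|---|---|---|
| $g=3$, $\kappa(0,3)=1$ | 1 leads and follows 0 or 3; 2 leads and follows 3 | $\frac14+\frac16=\frac5{12}$ |
| $g=4$, $\kappa(0,4)=2$ | 2 leads and follows 0 or 4; $0,1,2,3$ arrive in this order; $4,3,2,1$ arrive in this order | $\frac2{15}+\frac1{24}+\frac1{24}=\frac{13}{60}$ |
| $g=4$, $\kappa(0,4)=1$, $\kappa(1,4)=2$ | 4 precedes all of $1,2,3$ | $\frac14$ |
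| $g=4$, $\kappa(0,4)=1$, $\kappa(1,4)=3$ | 1 leads and follows 0 or 4; 3 leads and follows 4 | $\frac2{15}+\frac1{12}=\frac{13}{60}$ |
| $g=5$, $\kappa(0,5)=1$ | 5 precedes all of $1,2,3,4$, and the pattern on $1,2,3,4$ is unimodal | $\frac15\cdot\frac13=\frac1{15}$ |
| $g=5$, $\kappa(0,5)=2$ | 2 leads and follows 0 or 5, and 3 precedes 4; the whole pattern is unimodal | $\frac1{24}+\frac2{45}>\frac1{15}$ |

Here we used that a given interior index leads and follows at least one of $d$ specified end indices with probability $\frac1{g-1}-\frac1{g-1+d}$. ∎

### 3.5 Proper intervals: proof of Theorem 1(b)

Let $a<b<c$ be consecutive markers. Put $g=b-a$, $g'=c-b$ and $G=g+g'$. We claim that
$$\mathbb E'\lambda(a,c)\le\tfrac{47}{300}G+\eta_b.\tag{5}$$
If $G=2$, the loss is zero. If $G\ge7$, Lemma 5(b) bounds it by $G/7<\frac{47}{300}G$.

Now let $3\le G\le6$. The loss is at most 1 by Lemma 5(b). We show that rule (∗) applies with $q=q_{G-1}$. If $g=1$ or $g'=1$, this follows from Lemma 8.

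Otherwise, use the event that both gaps have unimodal patterns, together with Lemma 6(i). Generate a uniform relative order from independent uniform arrival times. Given the time of $O_b$, the two unimodality events are independent. Both conditional probabilities are non-increasing in that time, since making an end term earlier creates no interior local minimum. By Chebyshev's association inequality, both events hold with probability at least $\mu_g\mu_{g'}$. This suffices, because
$$\mu_2\mu_2=\tfrac49\ge q_3,\qquad \mu_2\mu_3=\tfrac29\ge q_4,\qquad \mu_2\mu_4=\tfrac4{45}\ge q_5,\qquad \mu_3\mu_3=\tfrac19\ge q_5.$$

For $G=3,4,5,6$, the values of $(1-q_{G-1})/G$ are
$$\tfrac19,\qquad\tfrac7{48},\qquad\tfrac{47}{300},\qquad\tfrac7{45}.$$
The largest is $47/300$, which proves (5).

List the markers as $b_0=0<b_1=1<\dots<b_h=k<b_{h+1}=k+1$. Apply subadditivity once to the pairs $(b_{j-1},b_{j+1})$ with $j$ odd, and once to those with $j$ even. Since the dummy gaps have loss zero,
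$$2\lambda(0,k+1)\le\sum_{j=1}^h\lambda(b_{j-1},b_{j+1}).$$
Also $\sum_{j=1}^h(b_{j+1}-b_{j-1})=2k$. Hence (5) gives $\mathbb E\lambda(0,k+1)\le\frac{47}{300}k+\delta k$. By (2) and (3), $\mathbb E\alpha(K)\ge(253/300-2\delta)k$. ∎

## 4. Random-order lower bounds

### 4.1 Two tools

**Lemma 9** (standard). Let $Y_1,\dots,Y_N$ be independent, and let $M$ be an $s$-bit function of them. Let $d_z$ be the total variation distance between the law of $(M,Y_z)$ and the product of its marginals. Then $\frac1N\sum_z d_z\le\sqrt{s/N}$.

*Proof.* Independence gives $\sum_z I(M;Y_z)\le H(M)\le s$. Pinsker's inequality gives $d_z\le\sqrt{I(M;Y_z)}$. Apply Cauchy–Schwarz. ∎

**Rows, cells and labels.** Fix a finite ordered set of *cells*, a set of *rows* $\{0,\dots,R\}$, and the set of *labels* $[N]$. List all triples (cell, row, label) lexicographically. If there are $m$ triples, give the $i$-th one the offset $\zeta=i/(m+1)$. A triple with row $j$ and offset $\zeta$ represents the unit interval $[j+\zeta,\ j+\zeta+1]$. These intervals have three properties:

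* Intervals in the same row intersect.
* Intervals whose rows differ by at least 2 are disjoint.
* An interval in row $j$ and cell $C$ is disjoint from one in row $j+1$ and cell $C'$ if and only if $C\le C'$.

So a disjoint family of size $R+1$ has one interval in each row, and its cells are non-decreasing from row to row.

### 4.2 Proof of Theorem 2(a)

Use rows $0,\dots,4$ and the cells $[N]^3$ in lexicographic order. Choose $A$, all $\beta(a)$ and all $\gamma(a,b)$ independently and uniformly from $[N]$. Put $B=\beta(A)$ and $C=\gamma(A,B)$.

The *gadget* consists of the following named intervals, for all $a,b,c\in[N]$. Each has an independent uniform label.

| Name | Row | Cell |
|---|---|---|
| $(0)$ | 0 | $(A,1,1)$ |
| $(1,a)$ | 1 | $(a,\beta(a),\gamma(a,\beta(a)))$ |
| $(2,a,b,c)$ | 2 | $(a,b,c)$ |
| $(3,a,b)$ | 3 | $(a,b,\gamma(a,b))$ |
| $(4)$ | 4 | $(A,B,N)$ |

Consider a disjoint family of size five. Rows 0 and 4 force the choice $(1,A)$. Rows 1 and 4 then force $(3,A,B)$, and rows 1 and 3 force $(2,A,B,C)$. These five intervals are indeed disjoint. Call them $H_0,\dots,H_4$, indexed by row.

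The input consists of $k/5$ independent gadgets placed far apart, so $n=\Theta(kN^3)$. Generate the random order by giving each name an independent uniform arrival time.

Fix one gadget. For $j=1,3,2$, define a secret $Z$, a family of $N$ candidates, and two revealers:

| $j$ | Secret $Z$ | Candidates ($z\in[N]$) | Revealers |
|---|---|---|---|
| 1 | $A$ | $(1,z)$ | $H_0,H_4$ |
| 3 | $B$ | $(3,A,z)$ | $H_1,H_4$ |
| 2 | $C$ | $(2,A,B,z)$ | $H_1,H_3$ |

Let $E_j$ be the event that $H_j$ arrives before both revealers. We claim that every $s$-bit algorithm satisfies
$$\Pr[E_j\text{ holds and }H_j\text{ is output}]\le\xi:=1/N+\sqrt{s/N}.\tag{6}$$

Condition on the algorithm's coins, all arrival times, and the secrets listed above $Z$ in the table. This fixes the names of the candidates and revealers. It therefore fixes the set $U\subseteq[N]$ of candidates that arrive before both revealers.

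Now condition on all remaining random choices except $Z$ and the labels $Y_z$ of the candidates $z\in U$. These variables remain independent and uniform, and $E_j$ is the event $Z\in U$.

Only the two revealers depend on $Z$. So the memory state $M$ just before the first revealer is a function of $(Y_z)_{z\in U}$, and the output is a function of $(M,Z)$.

The output contains at most one interval representing a row-$j$ triple of this gadget. Let $g(M,Z)$ be its label, defined arbitrarily if there is none. By Lemma 9, the conditional probability in (6) is at most
$$\frac1N\sum_{z\in U}\Pr[g(M,z)=Y_z]\le\frac1N\sum_{z\in U}\Big(\frac1N+d_z\Big)\le\xi.$$
This proves (6).

The union $E_1\cup E_3\cup E_2$ contains three disjoint events:

* $H_1$ is first among $H_0,\dots,H_4$, with probability $1/5$;
* $H_3$ is first among $H_1,\dots,H_4$, with probability $1/4$;
* $H_2$ is first among $H_1,H_2,H_3$, with probability $1/3$.

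These probabilities sum to $47/60$. So all five intervals $H_j$ are output with probability at most $13/60+3\xi$. The expected credit per gadget is at most
$$4+\tfrac{13}{60}+3\xi=5\cdot\tfrac{253}{300}+3\xi.$$
Taking $N$ large and $s$ at most a small constant times $N$ proves the result. ∎

### 4.3 Proof of Theorem 2(b)

Use rows $0,\dots,7$. Use the cells $(a,0,a',b',c')$ and $(a,1,b,c)$ in lexicographic order, where all letters range over $[N]$. Build an instance from independent gadgets as follows.

* Take an *outer* gadget, with first secret $A$. Omit its row 0 and move its rows $1,\dots,4$ to rows $4,\dots,7$. Its cell $(a,b,c)$ becomes $(a,1,b,c)$.
* For every $a\in[N]$, put rows 1–3 of an *inner* gadget in the cells $(a,0,\cdot,\cdot,\cdot)$.
* For the inner gadget with $a=A$ only, include its row-0 interval. In place of its row-4 interval, include a tiny interval $L$ around that interval's left endpoint. Give $L$ length one third of the offset spacing.

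Every input interval that meets $L$ contains it, so a disjoint family has at most one such member. The family has at most four members to the left of $L$, in rows 0–3. It has four only if they are $H_0,\dots,H_3$ of inner gadget $A$. Likewise it has at most four members to the right of $L$, and four only if they are $H_1,\dots,H_4$ of the outer gadget. These eight intervals and $L$ are disjoint, so the optimum is 9.

Conditioned on $A$, the proof of part (a) applies to inner gadget $A$, with $L$ in the role of $H_4$. The expected loss on the left is at least $47/60-3\xi$.

The proof also applies to the outer gadget, with one change. Its secret $A$ now has three revealers: the row-0 interval, $L$, and the outer $H_4$. The probability $1/5$ therefore becomes $1/6$. The expected loss on the right is at least $\frac16+\frac14+\frac13-3\xi=\frac34-3\xi$.

The expected credit is thus at most
$$9-\tfrac{47}{60}-\tfrac34+6\xi=9\cdot\tfrac{112}{135}+6\xi.$$
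Take $k/9$ independent, separated copies. Then $n=\Theta(kN^4)$, and the result follows. ∎

## 5. The exact ratio for every number of passes

### 5.1 Tree pointer jumping

An instance of depth $p$ assigns an independent uniform value $f(v)\in[N]$ to every string $v$ over $[N]$ of length at most $p$. *Layer $\ell$* consists of the values on strings of length $\ell$. Let $v_0$ be the empty string, and let $v_{\ell+1}$ be $v_\ell$ followed by $f(v_\ell)$. The *answer* is $f(v_p)$.

A *layered algorithm* makes $p$ passes, each reading layers $p,p-1,\dots,0$ in this order. It may compute arbitrarily while reading a layer, but it keeps only $s$ bits between layers. We need a form of the bound of [CCM, GM08] for small success probabilities, so we include the round-elimination proof.

**Lemma 10.** The best success probability $\sigma_p$ of a layered algorithm is at most $1/N+p\sqrt{ps/N}$.

*Proof.* Clearly $\sigma_0=1/N$. Let $p\ge1$, and fix an optimal algorithm, which we may take to be deterministic.

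Let $Z=f(v_0)$. For $z\in[N]$, let $Y_z$ be the depth-$(p-1)$ instance formed by the strings that begin with $z$. The answer to the whole instance is the answer to $Y_Z$.

Let $M$ list the $p$ states after layers $p,\dots,1$ in the first pass. It is a $ps$-bit function of $Y_1,\dots,Y_N$, and $Z$ is independent of these variables.

Fixing $M$ imposes a separate condition on each layer. So, given $(M,Z,Y_Z)$, layers $1,\dots,p$ are independent. Moreover, the conditional law of layer $\ell$ depends only on $M$, $Z$ and layer $\ell-1$ of $Y_Z$.

We build a layered algorithm for a depth-$(p-1)$ input $Y$.

1. In advance, sample $(M,Z)$ from its marginal law, and sample an independent seed for each layer.
2. Start from the original algorithm's state at the end of its first pass, which $(M,Z)$ determines.
3. Simulate passes $2,\dots,p$, treating $Y$ as $Y_Z$. On reading layer $\ell-1$ of $Y$, use the seed to complete it to layer $\ell$ according to the conditional law above. If that law is undefined, complete it arbitrarily. Use the same seeds in every pass, and supply $Z$ as layer 0.

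If $(M,Z,Y)$ had the law of $(M,Z,Y_Z)$, this would succeed with probability $\sigma_p$. In fact $Y$ is independent of $(M,Z)$. By Lemma 9, the two laws differ by at most $\sqrt{ps/N}$ in total variation.

Fixing the best advance choices gives an $s$-bit layered algorithm for depth $p-1$. Hence $\sigma_{p-1}\ge\sigma_p-\sqrt{ps/N}$, and induction completes the proof. ∎

### 5.2 Proof of Theorem 3 for unit intervals

Use rows $0,\dots,2p$ and the cells $[N]^p$ in lexicographic order. Encode an instance $f$ by the following *$p$-gadget*.

* For each string $v$ of length $\ell<p$, consider the cells that begin with $v$ followed by $f(v)$. Put a row-$\ell$ interval in the first of these cells and a row-$(2p-\ell)$ interval in the last. Both have label 1.
* For each string $v$ of length $p$, put a row-$p$ interval in cell $v$, with label $f(v)$.

The intervals belonging to $v_0,\dots,v_p$ form a disjoint family of size $2p+1$. Call it the *true chain*.

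It is the only such family. Rows $0$ and $2p$ contain only the intervals of $v_0$. If rows $\ell$ and $2p-\ell$ use the intervals of $v_\ell$, then all cells used between them begin with $v_{\ell+1}$. This forces the intervals of $v_{\ell+1}$ in the next rows inward.

The middle interval of the true chain has the answer as its label. Stream the layers in the order $p,\dots,0$. A streaming algorithm then gives a layered algorithm, which reports the label of the row-$p$ interval in the output. So the true chain is output with probability at most $\sigma_p$, and the expected credit is at most $2p+\sigma_p$.

Concatenate $k/(2p+1)$ independent, separated copies. The bound holds for each copy after fixing the others. Since $n=\Theta(kN^p)$, Lemma 10 proves the claim. ∎

### 5.3 Proof of Theorem 3 for arbitrary intervals

We nest $p$-gadgets along a binary tree, as [EHR] nests stacks for one pass. Define random streams $\mathcal G_h$ inside $[0,2p+2]$. The stream $\mathcal G_0$ is the single interval $[0,2p+2]$, called a *leaf*.

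To form $\mathcal G_h$, take a $p$-gadget and delete its two intervals in rows $0$ and $2p$. Create two *slots*, each a segment whose length is one third of the offset spacing. Centre one at the right endpoint of the deleted row-0 interval, and the other at the left endpoint of the deleted row-$2p$ interval.

Stream layers $p,\dots,1$ of the gadget. Then stream two independent copies of $\mathcal G_{h-1}$, scaled into the two slots.

The slots have three properties:

* They depend only on layer 0 of the gadget.
* Each remaining interval of the gadget either contains a given slot or is disjoint from it.
* A remaining interval avoids both slots if and only if it is disjoint from both deleted intervals.

The stream $\mathcal G_h$ has $m=2^h-1$ gadgets and $m+1$ leaves. In a disjoint family, at most $m+1$ members contain a leaf. Every other member avoids both slots of its own gadget. Each gadget contributes at most $2p-1$ such members. It contributes exactly $2p-1$ only if they are the remaining intervals of its true chain.

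Conversely, the leaves and all these shortened true chains are pairwise disjoint. Thus
$$\alpha(\mathcal G_h)=(m+1)+(2p-1)m=1+2pm.$$

Fix one gadget, and condition on the values $f$ of all the others. Its location and the part of the stream before it are now fixed. Its layers $p,\dots,1$ come next, and the rest of the stream depends only on its layer 0.

A $p$-pass streaming algorithm therefore gives a layered algorithm for this gadget. It outputs the middle interval of the gadget's true chain with probability at most $\sigma_p$. Summing over gadgets, the expected credit is at most
$$(m+1)+(2p-2+\sigma_p)m=1+(2p-1+\sigma_p)m.$$

Choose $h$ large in terms of $\varepsilon$. Then take $N$ large and $s$ at most a small constant times $N$. By Lemma 10, the ratio is at most $(2p-1)/(2p)+\varepsilon$.

Independent, separated copies give every multiple $k$ of $1+2pm$. We have $n=\Theta(kN^p)$, and the endpoints have $O_{p,\varepsilon}(\log n)$ bits. ∎

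## References

**[ADHKN]** C.-M. Alexandru, A. Diddapur, M. M. Halldórsson, C. Konrad and K. K. Naidu. Unit interval selection in random order streams. *STACS 2026*. arXiv:2603.08937.

**[CCM]** A. Chakrabarti, G. Cormode and A. McGregor. Robust lower bounds for communication and stream computation. *Theory of Computing* 12(10):1–35, 2016.

**[CP]** S. Cabello and P. Pérez-Lantero. Interval selection in the streaming model. *Theoretical Computer Science* 702, 2017. arXiv:1501.02285.

**[EHR]** Y. Emek, M. M. Halldórsson and A. Rosén. Space-constrained interval selection. *ACM Transactions on Algorithms* 12(4), 2016. Numbering follows arXiv:1202.4326.

**[GM08]** S. Guha and A. McGregor. Tight lower bounds for multi-pass stream computation via pass elimination. *ICALP 2008*.

**[GM09]** S. Guha and A. McGregor. Stream order and order statistics: quantile estimation in random-order streams. *SIAM Journal on Computing* 38(5), 2009.
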